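\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}

\newcommand{\cA}{\mathcal{A}_\Gamma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{On the positivity of graph Laurent phenomenon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lam and Pylyavskyy attached a Laurent phenomenon algebra to every directed graph. They conjectured that its cluster variables have positive Laurent expansions in all clusters, and that products of cluster variables are positive combinations of cluster monomials. We prove both conjectures for all directed graphs, with weights on the arcs, by graphical condensation. We also give a combinatorial rule for the coefficients, and show that the cluster monomials span the cone of all positive elements. A consequence is a subtraction-free straightening law for principal minors of $M$-matrices.

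\bigskip\noindent\textbf{Keywords:} Laurent phenomenon algebra, positivity, cluster monomial, perfect matching, graphical condensation, principal minor.
\end{abstract}

\section{Introduction and main results}

Let $\Gamma$ be a directed graph on $[n]=\{1,\dots,n\}$ without loops or multiple arcs. Opposite arcs are allowed, and we view an edge of an undirected graph as a pair of opposite arcs. Each arc $i\to j$ has a \textit{weight} $a_{ij}$, which is a positive integer or an indeterminate. We put $a_{ij}=0$ if there is no such arc. Let $R_0$ be the polynomial ring over $\mathbb{Z}$ in the indeterminate weights, and let $R=R_0[A_1,\dots,A_n]$. We write $R_+$ for the set of polynomials in $R$ with non-negative integer coefficients.

Take further indeterminates $X_1,\dots,X_n$, and define an $n\times n$ matrix $N$ by
\begin{equation}\label{defN}
N_{ii}=y_i:=\frac{A_i+\sum_{j}a_{ij}X_j}{X_i},\qquad N_{ij}=-a_{ij}\quad(i\neq j).
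\end{equation}
For $S\subseteq[n]$, let $N_S$ be the submatrix with rows and columns in $S$, and let
\[Y_S:=\det N_S,\qquad Y_\emptyset:=1.\]

A non-empty set $I\subseteq[n]$ is \textit{strongly connected} if any vertex of $I$ can be reached from any other by a directed path inside $I$. The maximal strongly connected subsets of $S$ are its \textit{components}. A family of strongly connected sets is \textit{nested} if
\begin{enumerate}
\item[(i)] any two members are disjoint, or one contains the other;
\item[(ii)] any pairwise disjoint members are the components of their union.
\end{enumerate}
The \textit{cluster variables} are $X_1,\dots,X_n$ and the minors $Y_I$ with $I$ strongly connected. A \textit{cluster} is a set
\[\{X_i:\ i\notin U\}\cup\{Y_I:\ I\in\mathcal{S}\},\]
where $U\subseteq[n]$, and $\mathcal{S}$ is maximal among the nested families with union $U$. A \textit{cluster monomial} is a product of non-negative powers of the members of one cluster. The \textit{graph LP algebra} $\cA$ is the $R$-algebra generated by the cluster variables.

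Laurent phenomenon (LP) algebras were introduced by Lam and Pylyavskyy \cite{LP1}. They extend cluster algebras by allowing exchange polynomials that are not binomials. The main theorem of \cite{LP2} says that, when all weights are $1$, the LP algebra with initial variables $X_i$ and exchange polynomials $A_i+\sum_{i\to j}X_j$ has exactly the cluster variables and clusters listed above. We have taken this description as our definition, so LP mutations will not be needed.

Call a Laurent polynomial \textit{positive} if its coefficients lie in $R_+$. For cluster algebras, the positivity of the Laurent expansions of cluster variables is a theorem of Lee and Schiffler \cite{LS} and of Gross, Hacking, Keel and Kontsevich \cite{GHKK}. These theorems do not cover LP algebras.

\begin{conj}[Lam and Pylyavskyy \cite{LP2}; see also \cite{BCKZ1,DTW}]\label{LPconj}
Let $\Gamma$ be a directed graph with all weights equal to $1$.

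(a) Every cluster variable is a positive Laurent polynomial in every cluster.

(b) Every product of cluster variables is an $R_+$-linear combination of cluster monomials.
\end{conj}

To the best of our knowledge, the strongest earlier results concern undirected trees. Banaian, Chepuri, Kelley and Zhang \cite{BCKZ1} proved part (a) for the \textit{rooted} clusters of a tree, and they obtained further cases in \cite{BCKZ2} from a generalization of snake graphs. Dantas e Moura, Telekicherla Kandalam and Woodruff \cite{DTW} proved part (b) for trees. They also proved, for all $\Gamma$, another conjecture of \cite{LP2}: the cluster monomials form an $R$-basis of $\cA$.

We prove both parts of Conjecture \ref{LPconj} for all graphs and all weights.

\begin{thm}\label{main1}
For any weighted directed graph $\Gamma$, every cluster variable is a positive Laurent polynomial in every cluster.
\end{thm}

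We will see that each cluster is algebraically independent over $R$, so these expansions are unique. An element of $\cA$ is called \textit{universally positive} if its expansion in every cluster is positive. Our second theorem describes all such elements.

\begin{thm}\label{main2}
Let $\Gamma$ be any weighted directed graph.

(a) Each $f\in\cA$ can be written uniquely as a finite sum $f=\sum_M c_MM$ over cluster monomials, with $c_M\in R$. If $M$ is a monomial in a cluster $\bx$, then $c_M$ is the coefficient of $M$ in the Laurent expansion of $f$ in $\bx$.

(b) The element $f$ is universally positive if and only if $c_M\in R_+$ for all $M$.

(c) Every product of cluster variables is an $R_+$-linear combination of cluster monomials.
\end{thm}

For weights $1$, the first sentence of part (a) is the basis theorem of \cite{DTW}. Part (b) goes beyond Conjecture \ref{LPconj}. It says that the basis is \textit{atomic}, as it is for the cluster algebras of finite type treated in \cite{SZ,CI}.

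Our use of condensation was suggested by Lai's enumeration of the perfect matchings of trimmed Aztec rectangles \cite{Lai}. Lai passes to larger families of graphs that are closed under the bilinear recurrences given by Kuo's graphical condensation \cite{Kuo}, and then argues by induction. Here the larger family consists of all the minors $Y_S$, viewed as signed sums over perfect matchings. The three-term recurrences, which are the exchange relations of \cite{LP2}, are not enough. Iterating them requires division by minors outside the given cluster, and a quotient of positive Laurent polynomials need not be positive. We use a condensation with more terms. It is still subtraction-free, and it lets us divide by monomials of the given cluster only.

In Section 2 we introduce expansion trees and state a formula for all the $X_i$ and $Y_S$ in an arbitrary cluster (Theorem \ref{key}). Section 3 contains the recurrences, and Section 4 the inductive proof of the formula. In Section 5 we deduce Theorems \ref{main1} and \ref{main2}, together with a combinatorial rule for the coefficients in Theorem \ref{main2}(c). Section 6 relates these results to determinantal inequalities.

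\section{Ordered clusters and expansion trees}

We can list the components of a set $S$ so that all arcs between different components point forward. The matrix $N_S$ is then block triangular, and
\begin{equation}\label{split}
Y_S=\prod_{I\text{ a component of }S}Y_I.
\end{equation}
This identity plays the role of the Graph Splitting Lemma in \cite{Lai}.

Let $u=(u_1,\dots,u_m)$ be a sequence of distinct vertices, with $0\leq m\leq n$. Put $U_t=\{u_1,\dots,u_t\}$, $U_0=\emptyset$ and $U=U_m$. Let $I_t$ be the component of $U_t$ that contains $u_t$, and define
\[\bx(u):=\{X_i:\ i\notin U\}\cup\{Y_{I_1},\dots,Y_{I_m}\}.\]
The next lemma is the description of clusters by activation sequences in \cite{LP2}. We include a proof for completeness.

\begin{lem}\label{order}
The clusters are exactly the sets $\bx(u)$. Moreover, each $Y_{U_t}$ is a product of members of $\bx(u)$.
\end{lem}

\begin{proof}
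A strongly connected subset of $U$ whose last element is $u_s$ lies in $U_s$, and hence in $I_s$. We use this observation three times.

First, a component of $U_t$ with last element $u_s$ lies in $I_s\subseteq U_t$, so it equals $I_s$. Together with (\ref{split}), this proves the second statement. Next, if $s<t$ and $I_s$ meets $I_t$, then $I_s\cup I_t$ is strongly connected, so $I_s\subseteq I_t$. Finally, let $C$ be a component of a union of pairwise disjoint sets $I_t$, and let $u_s$ be its last element. The set $I_t$ of the union that contains $u_s$ lies in $C$, so $t=s$. Thus $C=I_s$. We conclude that $\{I_1,\dots,I_m\}$ is a nested family with union $U$. Its $m$ members are distinct, because their last elements are distinct.

Conversely, let $\mathcal{S}$ be a nested family of subsets of a set $U$. We show, by induction on $m=|U|$, that $\mathcal{S}\subseteq\{I_1,\dots,I_m\}$ for some ordering of $U$. This is clear for $m=0$. If some vertex of $U$ lies in no member of $\mathcal{S}$, we put it last and apply the induction hypothesis. Otherwise the maximal members of $\mathcal{S}$ are the components of $U$. Let $I$ be one of them. The members properly contained in $I$ do not cover $I$, since the maximal ones among them are the components of their union. Choose $u_m\in I$ outside all of them. Then $I_m=I$, and the induction hypothesis applies to $\mathcal{S}\setminus\{I\}$ and $U\setminus\{u_m\}$.

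The families given by the orderings of $U$ all have the same size. Hence they are exactly the maximal nested families with union $U$.
\end{proof}

A \textit{path} will mean a directed path of $\Gamma$ with no repeated vertex, possibly with no arcs. We write $a(p)$ for the product of the weights of the arcs of a path $p$, and $S-p$ for the set of vertices of $S$ not on $p$. For $l\in S$ and $i\in[n]$, let $\cP_S(i,l)$ be the set of paths from $i$ to $l$ whose vertices, except possibly $i$, lie in $S$. Define
\begin{equation}\label{defP}
P_S(i,l):=\sum_{p\in\cP_S(i,l)}a(p)\,Y_{S-p}.
\end{equation}

Now fix the sequence $u$. We regard the $X_i$ and the $Y_S$, for all $S\subseteq[n]$, as \textit{symbols}. Each symbol has a finite list of \textit{moves}. A move has a weight and an ordered list of at most two symbols, its \textit{children}.

\begin{enumerate}
\item[(M0)] The symbol $Y_\emptyset$ has one move, of weight $1$. A symbol $X_i$ with $i\notin U$ has one move, of weight $X_i$. These moves have no children.

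\item[(M1)] Let $\emptyset\neq S\subseteq U$, let $v=u_t$ be the last element of $S$, and put $V=U_{t-1}$. The symbol $Y_S$ has a move of weight $Y_{U_t}/Y_V$ with the child $Y_{S\setminus\{v\}}$. For each choice of $k\in V\setminus S$, $p\in\cP_S(k,v)$ and $p'\in\cP_V(v,k)$, it also has a move of weight $a(p)a(p')/Y_V$ with the children $Y_{S-p}$ and $Y_{V-p'}$.

\item[(M2)] For a symbol $X_i$ with $i\in U$, put $S=U$ and $D=Y_U$. For a symbol $Y_S$ with $S\not\subseteq U$, put $i=\min(S\setminus U)$ and $D=X_i$. In both cases, each choice of $l\in S$ and $p\in\cP_S(i,l)$ gives a move of weight $a(p)A_l/D$ with the child $Y_{S-p}$. It also gives, for each arc $l\to j$ with $j\notin S$, a move of weight $a(p)a_{lj}/D$ with the children $Y_{S-p}$ and $X_j$.
\end{enumerate}

An \textit{expansion tree} of a symbol consists of one of its moves, together with an expansion tree of each child of that move. The weight $\wt(T)$ of a tree $T$ is the product of the weights of all its moves. By Lemma \ref{order}, $\wt(T)$ is a Laurent monomial in $\bx(u)$ multiplied by a product of some $A_l$ and some weights of arcs.

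\begin{thm}\label{key}
For every sequence $u$, each symbol $z$ has finitely many expansion trees, and
\begin{equation}\label{keyeq}
z=\sum_{T}\wt(T),
\end{equation}
where the sum is over the expansion trees of $z$.
\end{thm}

For example, let $\Gamma$ be the undirected triangle with weights $1$, and let $u=(1,2,3)$. The cluster consists of $x_1=Y_{\{1\}}$, $x_2=Y_{\{1,2\}}$ and $x_3=Y_{\{1,2,3\}}$. The moves (M1) give
\begin{equation}\label{example}
Y_{\{2\}}=\frac{x_2+1}{x_1},\qquad
Y_{\{3\}}=\frac{x_3+(Y_{\{2\}}+1)+(x_1+1)}{x_2},
\end{equation}
and
\[Y_{\{2,3\}}=\frac{x_3Y_{\{2\}}+(Y_{\{2\}}+1)^2}{x_2}
=\frac{x_1x_3(x_2+1)+(x_1+x_2+1)^2}{x_1^2x_2}.\]
So $Y_{\{2,3\}}$ has $11$ expansion trees.

\section{Recurrences of $Y_S$ and $X_i$}

We view a determinant as a signed sum over the perfect matchings between its rows and its columns. We start with the classical expansion of a cofactor over paths, which is also used in \cite{LP2}.

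\begin{lem}\label{cofactor}
Let $l\in S$.

(a) If $i\in S$, then the cofactor of the entry $(l,i)$ of $N_S$ is $P_S(i,l)$.

(b) If $k\notin S$, then the matrix obtained from $N_S$ by replacing row $l$ with $(N_{kj})_{j\in S}$ has determinant $-P_S(k,l)$.
\end{lem}

\begin{proof}
(a) The cofactor is the sum of $\sgn(\sigma)\prod_{j\neq l}N_{j\sigma(j)}$ over the permutations $\sigma$ of $S$ with $\sigma(l)=i$. In a non-zero term, the cycle through $l$ consists of the step from $l$ to $i$ followed by a path $p\in\cP_S(i,l)$. If $p$ has $r$ arcs, then the cycle has sign $(-1)^r$, and the entries along $p$ have product $(-1)^ra(p)$. The sum over the other cycles gives $Y_{S-p}$.

(b) By part (a), expansion along the new row gives $-\sum_{i\in S}a_{ki}P_S(i,l)=-P_S(k,l)$.
\end{proof}

Kuo's method \cite{Kuo} is to superimpose two matchings and exchange their edges along a path. Our graphs are not planar, so we keep track of signs, as in Zeilberger's proof of Dodgson's rule \cite{Zeil}. The determinant identity (\ref{plucker}) below is a Pl\"ucker relation; see \cite{Fulmek} for related identities obtained by superposition. What matters for us is that, by Lemma \ref{cofactor}, exactly one of its terms is negative.

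\begin{lem}\label{condense}
Let $S,V\subseteq[n]$, and assume that $S\setminus V=\{v\}$. Then
\begin{equation}\tag{R1}\label{R1}
Y_S\,Y_V=Y_{V\cup\{v\}}\,Y_{S\setminus\{v\}}+\sum_{k\in V\setminus S}P_S(k,v)\,P_V(v,k).
\end{equation}
\end{lem}

\begin{proof}
Put $W=V\cup\{v\}$, so that $S\subseteq W$. Let $B$ be the matrix $N_W$ with one more row, labeled $0$, which has $1$ in column $v$ and zeros elsewhere. The rows of $B$ outside $S\setminus\{v\}$ form the set
\[E=\{0,v\}\cup(V\setminus S).\]
For $t\in E$ we define two determinants. Let $\alpha_t$ be the determinant of $N_S$ after row $v$ has been replaced with $(B_{tj})_{j\in S}$. Let $\beta_t$ be the determinant of the matrix, with rows and columns indexed by $W\cup\{0\}$, obtained by adding to $B$ a column $0$ that has $1$ in row $t$ and zeros elsewhere. We claim that
\begin{equation}\label{plucker}
\sum_{t\in E}\alpha_t\beta_t=0.
\end{equation}

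The left side expands as a sum over triples $(t,\sigma,\rho)$, where $t\in E$, $\sigma$ is a permutation of $S$, and $\rho$ is a permutation of $W\cup\{0\}$ with $\rho(t)=0$. We draw a triple as two matchings between the rows and the columns of $B$. The \textit{red} matching joins row $t$ to column $\sigma(v)$, and each row $i\in S\setminus\{v\}$ to column $\sigma(i)$. The \textit{blue} matching joins each row $i\neq t$ to column $\rho(i)$. The triple contributes $\sgn(\sigma)\sgn(\rho)$ times the product of the entries of $B$ over all red and blue edges.

Superimpose the two matchings. Row $t$ has only a red edge, the other rows in $E$ have only a blue edge, and the rows in $S\setminus\{v\}$ have one edge of each color. Every column has a blue edge. Thus the alternating path that starts at row $t$ enters each of its columns by a red edge and leaves it by a blue edge. It must end at a row $t'\in E\setminus\{t\}$. Let its rows be
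\[t=i_0,\ i_1,\ \dots,\ i_r=t',\]
where $r\geq1$ and $i_1,\dots,i_{r-1}\in S\setminus\{v\}$. Exchanging the colors along the path gives the triple $(t',\sigma',\rho')$ with
\[\sigma'=\sigma\circ(v\ i_1\ \cdots\ i_{r-1})^{-1},\qquad
\rho'=\rho\circ(i_0\ i_1\ \cdots\ i_r).\]
The two cycles have lengths $r$ and $r+1$, so the sign is reversed. The product of the entries is unchanged. The same operation applied to the new triple follows the same path backwards and restores the old triple. Hence the terms cancel in pairs, and (\ref{plucker}) follows.

It remains to evaluate the terms. Clearly $\alpha_0=Y_{S\setminus\{v\}}$, $\beta_0=Y_W$ and $\alpha_v=Y_S$. For $k\in V\setminus S$, Lemma \ref{cofactor}(b) gives $\alpha_k=-P_S(k,v)$. For $t\neq0$, exchanging rows $0$ and $t$ shows that $-\beta_t$ is the cofactor of the entry $(t,v)$ of $N_W$. By Lemma \ref{cofactor}(a), we get
\[\beta_v=-Y_V,\qquad \beta_k=-P_W(v,k)=-P_V(v,k).\]
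With these values, (\ref{plucker}) becomes (\ref{R1}).
\end{proof}

When $|V\setminus S|=1$, the recurrence (\ref{R1}) is the Desnanot--Jacobi identity, which underlies the exchange of two $Y$-variables in \cite{LP2}. The next recurrence underlies the exchange of an $X$-variable with a $Y$-variable there.

\begin{lem}\label{cramer}
Let $i\in S\subseteq[n]$. Then
\begin{equation}\tag{R2}\label{R2}
X_i\,Y_S=\sum_{l\in S}P_S(i,l)\Big(A_l+\sum_{j\notin S}a_{lj}X_j\Big).
\end{equation}
\end{lem}

\begin{proof}
By (\ref{defN}), for each $l\in S$ we have
\[\sum_{j\in S}N_{lj}X_j=A_l+\sum_{j\notin S}a_{lj}X_j.\]
Multiply this equation by the cofactor of the entry $(l,i)$ of $N_S$, and sum over $l$. The left side becomes $X_iY_S$, and Lemma \ref{cofactor}(a) gives the right side.
\end{proof}

\section{Proof of Theorem \ref{key}}

\begin{proof}[Proof of Theorem \ref{key}]
We divide the symbols into three classes:
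\[\mathcal{C}_1=\{Y_S:\ S\subseteq U\},\qquad
\mathcal{C}_2=\{X_i:\ i\in[n]\},\qquad
\mathcal{C}_3=\{Y_S:\ S\not\subseteq U\}.\]
We list $\mathcal{C}_1$ first, in increasing order of the least $t$ with $S\subseteq U_t$. Next we list $\mathcal{C}_2$, starting with the $X_i$ for $i\notin U$. Last we list $\mathcal{C}_3$, in increasing order of $|S|$. Ties are broken arbitrarily.

By induction along this list, it suffices to check two statements for each symbol $z$:
\begin{enumerate}
\item[(i)] the children of all moves of $z$ precede $z$;
\item[(ii)] $z$ is the sum, over its moves, of the weight of the move times the product of its children.
\end{enumerate}
Both are clear for the symbols in (M0). The divisions below are allowed, because each $Y_S$ is non-zero: as a polynomial in $A_1,\dots,A_n$, it has the leading term $\prod_{i\in S}A_i/X_i$.

Let $z=Y_S\in\mathcal{C}_1$ with $S\neq\emptyset$. Let $v=u_t$ be the last element of $S$, and let $V=U_{t-1}$. Then $S\setminus V=\{v\}$ and $V\cup\{v\}=U_t$. Divide (\ref{R1}) by $Y_V$ and expand the two path sums by (\ref{defP}). The resulting terms are exactly the moves (M1), so (ii) holds. Every path in $\cP_S(k,v)$ contains $v$. Therefore the sets $S\setminus\{v\}$, $S-p$ and $V-p'$ all lie in $U_{t-1}$, and (i) holds.

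Let $z=X_i$ with $i\in U$. Apply (\ref{R2}) with $S=U$ and divide by $Y_U$. This gives (ii). The children are symbols $Y_{U-p}\in\mathcal{C}_1$ and symbols $X_j$ with $j\notin U$, so (i) holds.

Finally, let $z=Y_S\in\mathcal{C}_3$. Apply (\ref{R2}) with $i=\min(S\setminus U)$ and divide by $X_i$. This gives (ii). The children are symbols in $\mathcal{C}_2$ and symbols $Y_{S-p}$ with $|S-p|<|S|$, so (i) holds again.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{order}, the cluster has the form $\bx(u)$. Each term of (\ref{keyeq}) is a Laurent monomial in $\bx(u)$ with a coefficient in $R_+$.
\end{proof}

In particular, $\cA\subseteq R[\bx^{\pm1}]$ for every cluster $\bx$. The $n$ members of $\bx$ therefore generate the field of rational functions in $X_1,\dots,X_n$ over the fraction field of $R$. So they are algebraically independent over $R$, as claimed in Section 1.

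The proof of Theorem \ref{main2} needs three lemmas.

\begin{lem}\label{prime}
The algebra $\cA$ is the polynomial ring over $R_0$ in $X_1,\dots,X_n,y_1,\dots,y_n$. The cluster variables are pairwise non-associate prime elements of this ring.
\end{lem}

\begin{proof}
We have $y_i=Y_{\{i\}}$ and $A_i=X_iy_i-\sum_ja_{ij}X_j$, and each $Y_S$ lies in $R_0[y_1,\dots,y_n]$. Thus the $X_i$ and $y_i$ generate $\cA$ over $R_0$. These $2n$ elements are algebraically independent over $R_0$, because $\cA$ contains the $2n$ independent elements $A_i$ and $X_i$.

Let $I$ be strongly connected, and suppose that $Y_I=FG$. The polynomial $Y_I$ has degree one in each $y_i$ with $i\in I$, and it involves no other $y_j$ and no $X_j$. Hence there is a partition $I=J\sqcup K$ with $F\in R_0[y_j:j\in J]$ and $G\in R_0[y_k:k\in K]$. The coefficient of $\prod_{i\in I}y_i$ in $Y_I$ is $1$. After a change of signs, we may assume that the coefficients of $\prod_{j\in J}y_j$ in $F$ and of $\prod_{k\in K}y_k$ in $G$ are both $1$. Viewing $Y_I$ as a polynomial in the $y_k$, $k\in K$, and extracting the coefficient of their product, we get $F=Y_J$. Similarly $G=Y_K$.

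Assume that $J$ and $K$ are both non-empty. Since $I$ is strongly connected, some directed cycle in $I$ meets both of them. Let $C$ be the vertex set of a shortest such cycle. The difference $Y_I-Y_JY_K$ is the part of the expansion of $\det N_I$ given by the permutations that do not preserve $J$. Consider the coefficient of $\prod_{i\in I\setminus C}y_i$ in it. A contributing permutation moves exactly the vertices of $C$, and it contains a directed cycle of $\Gamma$ that meets both $J$ and $K$. By minimality, this cycle passes through all of $C$. The permutation thus contributes minus the product of the weights on the cycle. There is at least one such permutation, so $Y_I\neq Y_JY_K$, a contradiction.

Hence $F=1$ or $G=1$, and $Y_I$ is irreducible. The $X_i$ are irreducible as well, and irreducible elements of our polynomial ring are prime. Different cluster variables involve different subsets of $\{X_1,\dots,X_n,y_1,\dots,y_n\}$, so they are not associates.
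\end{proof}

\begin{lem}\label{span}
The cluster monomials span $\cA$ over $R$.
\end{lem}

\begin{proof}
By Lemma \ref{prime}, it is enough to treat a monomial $X^by^c=\prod_iX_i^{b_i}y_i^{c_i}$. We use induction on $|c|=\sum_ic_i$. If $b_i$ and $c_i$ are both positive for some $i$, then the substitution $X_iy_i=A_i+\sum_ja_{ij}X_j$ lowers $|c|$.

Otherwise, let $u$ list the vertices $i$ with $c_i>0$ in weakly decreasing order of $c_i$. Each set $T_s=\{i:c_i\geq s\}$ with $s\geq1$ is one of the sets $U_t$. By Lemma \ref{order},
\[M=X^b\prod_{s\geq1}Y_{T_s}\]
is a monomial in the cluster $\bx(u)$. The only term of top degree in $Y_S$, as a polynomial in the $y_i$, is $\prod_{i\in S}y_i$. So $X^by^c-M$ is an $R_0$-linear combination of monomials $X^by^{c'}$ with $|c'|<|c|$, and it is zero when $c=0$.
\end{proof}

The next lemma is known as the \textit{proper Laurent monomial property}. Its use for linear independence and atomicity goes back to \cite{SZ,CI,CL}. The idea of deriving it from Laurent positivity and the signs of the exponents in the denominators is due to Cao and Li \cite{CaoLi}.

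\begin{lem}\label{proper}
Let $\bx$ be a cluster, and let $M$ be a cluster monomial that is not a monomial in $\bx$. Then every term of the Laurent expansion of $M$ in $\bx$ has a negative exponent.
\end{lem}

\begin{proof}
Choose a cluster $\bz$ in which $M$ is a monomial, and a variable $z\in\bz\setminus\bx$ that has a positive exponent in $M$. Let
\[\varphi:R[\bz^{\pm1}]\longrightarrow\mathbb{Q}\]
be the ring homomorphism that sends $z$ to $1/2$, and sends the other members of $\bz$ and all the indeterminates of $R$ to $1$. It is defined on $\cA$, and $\varphi(M)\leq1/2$. Note that $\varphi(c)\geq1$ for every non-zero $c\in R_+$.

We claim that $\varphi(x)\geq1$ for all $x\in\bx$. Expand $x$ in $\bz$. If $z$ had a positive exponent in every term, then clearing denominators would give $xD=zF$, where $D$ is a monomial in $\bz\setminus\{z\}$ and $F\in R[\bz]\subseteq\cA$. This contradicts Lemma \ref{prime}, since $x\neq z$. So the exponent of $z$ is at most $0$ in some term. By Theorem \ref{main1}, this term has value at least $1$ under $\varphi$, and all other terms have positive values. The claim follows.

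In particular, the restriction of $\varphi$ to $\cA$ extends to the localization $R[\bx^{\pm1}]$. By Theorem \ref{main1}, we have $M=\sum_ec_e\bx^e$ with non-zero coefficients $c_e\in R_+$. All terms of this sum have positive values under $\varphi$. A term with no negative exponent would have value at least $1$, which is impossible because $\varphi(M)\leq1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(a) An expression $f=\sum_Mc_MM$ exists by Lemma \ref{span}. Let $M_0$ be a monomial in a cluster $\bx$, and expand both sides in $\bx$. The other monomials in $\bx$ do not contribute to the coefficient of $M_0$. By Lemma \ref{proper}, neither do the remaining cluster monomials. Hence this coefficient equals $c_{M_0}$. This also proves uniqueness.

(b) If $f$ is universally positive, then all $c_M$ lie in $R_+$ by part (a). The converse follows from Theorem \ref{main1}.

(c) A product of cluster variables is universally positive by Theorem \ref{main1}, so part (b) applies.
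\end{proof}

Theorems \ref{key} and \ref{main2}(a) together give the following rule, in which no cancellation occurs.

\begin{thm}\label{rule}
Let $z_1,\dots,z_r$ be cluster variables, and let $M$ be a monomial in the cluster $\bx(u)$. The coefficient of $M$ in the expansion of $z_1\cdots z_r$ in cluster monomials is
\[\sum\frac{\wt(T_1)\cdots\wt(T_r)}{M}.\]
The sum is over all tuples in which $T_s$ is an expansion tree of $z_s$ for the sequence $u$, and for which the displayed quotient lies in $R$.
\end{thm}

When all weights of arcs are $1$, each tuple contributes a monomial in $A_1,\dots,A_n$. So the integers in Conjecture \ref{LPconj}(b) count tuples of expansion trees. For instance, the product of the two expansions in (\ref{example}) has exactly one term with no negative exponent, namely $1$. This agrees with $Y_{\{2\}}Y_{\{3\}}=Y_{\{2,3\}}+1$.

\section{Relation between cluster monomials and $M$-matrices}

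Let $\Gamma$ be the complete directed graph with distinct indeterminate weights. By Lemma \ref{prime}, $N$ is then a generic matrix, with diagonal entries $y_i$ and off-diagonal entries $-a_{ij}$. All non-empty sets are strongly connected, and the nested families are the chains.

A real matrix with non-positive off-diagonal entries is a non-singular \textit{$M$-matrix} if all its principal minors are positive. It is classical that the positivity of the leading principal minors suffices \cite{FP}. Theorem \ref{key} with $u=(1,\dots,n)$ refines this fact. Only the moves (M0) and (M1) occur for $Y_S$, so every principal minor is a Laurent polynomial in the leading ones, with coefficients in $\mathbb{Z}_{\geq0}[a_{ij}]$.

Call a product $Y_{C_1}\cdots Y_{C_s}$ with $C_1\supseteq\dots\supseteq C_s\neq\emptyset$ and $s\geq0$ a \textit{chain product} of degree $|C_1|+\dots+|C_s|$. Theorem \ref{main2} yields a straightening law.

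\begin{thm}\label{straight}
Let $S_1,\dots,S_r\subseteq[n]$, and let $T_s$ be the set of vertices that lie in at least $s$ of them. Then
\[Y_{S_1}\cdots Y_{S_r}-Y_{T_1}\cdots Y_{T_r}\]
is a linear combination of chain products of degree less than $d=|S_1|+\dots+|S_r|$, with coefficients in $\mathbb{Z}_{\geq0}[a_{ij}]$.
\end{thm}

\begin{proof}
As polynomials in the $y_i$, the two products have the same part of degree $d$. So their difference has degree less than $d$. The proof of Lemma \ref{span} with $b=0$ writes it as an $R_0$-linear combination of chain products of degree less than $d$. Adding the chain product $Y_{T_1}\cdots Y_{T_r}$, we obtain the unique expansion of $Y_{S_1}\cdots Y_{S_r}$ in cluster monomials. By Theorem \ref{main2}(c), its coefficients lie in $R_0\cap R_+$.
\end{proof}

For $r=2$, Theorem \ref{straight} is a subtraction-free form of the known inequality $Y_SY_V\geq Y_{S\cup V}Y_{S\cap V}$ for $M$-matrices \cite{Fan}. The inequalities between products of principal minors that hold for all $M$-matrices were determined by Fallat, Hall and Johnson \cite{FHJ}. Some of them are not of the shape in Theorem \ref{straight}, for example $Y_{12}Y_{13}Y_{23}\geq Y_{123}Y_1Y_2Y_3$, where we omit the braces. In this example, put
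\[Q=(a_{23}Y_1+a_{21}a_{13})(a_{32}Y_1+a_{31}a_{12})-a_{23}a_{32}Y_1^2,\]
which is a polynomial in $Y_1$ with coefficients in $R_+$. Applying (\ref{R1}) to $Y_{12}Y_{13}$ and to $Y_2Y_3$ gives
\[Y_{12}Y_{13}Y_{23}-Y_{123}Y_1Y_2Y_3=Q\,Y_{23}+a_{23}a_{32}Y_1\,(Y_1Y_{23}-Y_{123}).\]
The right side is universally positive by Theorems \ref{main1} and \ref{straight}. We do not know whether this always happens.

\begin{ques}
Let $F$ and $G$ be products of principal minors such that $F\geq G$ on all non-singular $M$-matrices. Is $F-G$ a linear combination of chain products with coefficients in $\mathbb{Z}_{\geq0}[a_{ij}]$?
\end{ques}

\end{document}
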